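# Randomization-Preserving Matching for Inexactly Matched Observational Studies

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomization-based inference after matching assumes that treatments are independent across matched sets, with probabilities determined by the propensity odds. When matching is inexact, the matched sets themselves depend on the treatments, and this model is generally false. The problem is known as $Z$-dependence. Existing remedies keep the matching algorithm and give up either the model or the fixed potential outcomes. We show that the algorithm can be changed instead. We construct a randomized, polynomial-time full matching algorithm that matches every unit and after which the model holds exactly, in finite samples and for all propensity scores at once. Under positivity, its expected total distance is within a constant factor of that of optimal full matching. The factor does not depend on the sample size or on the number or configuration of the covariates, and no such algorithm achieves a factor below two. The design yields valid confidence intervals for the sample average treatment effect, including with propensity scores estimated from the same data. For pair matching we find a threshold: close matches are compatible with the model when the propensity scores stay below one half, but not when they equal one half.

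## 1 Introduction

A matched observational study is usually analyzed as a collection of small independent experiments, one in each matched set (Rosenbaum, 2002). When matched units differ in their covariates, uniform assignment within sets can be badly wrong (Sävje, 2022; Guo and Rothenhäusler, 2023). Pimentel and Huang (2024) therefore made the assignment probabilities proportional to the propensity odds. Zhu et al. (2023) used these probabilities to construct the inverse post-matching probability weighting (IPPW) estimator and a confidence interval for the sample average treatment effect. Both analyses treat the matched sets as fixed. In fact the sets are computed from the treatment vector, and permuting treatments within them would usually have produced different sets. Pashley et al. (2021) pointed this out. Pimentel and Huang named it $Z$-dependence and left it for further study.

Later work has kept the usual matching algorithms and changed the analysis. Pimentel and Yu (2024) found the true conditional distribution after optimal pair matching on a scalar score. It couples different pairs, and they use it to test sharp null hypotheses. Li (2024) allows general algorithms by drawing the randomness from permutations of potential outcomes. Jin (2026) justifies optimal pair matching under super-population sampling with at most three continuous covariates. To our knowledge, it has remained unknown whether any method can match all units closely and leave the standard model true.

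We answer this question affirmatively. Our main result, Theorem 1, gives a full matching algorithm for which the model is exact and whose expected distance is within a constant factor of optimal, in every finite metric space. Theorem 2 then establishes IPPW inference without assuming independence across matched sets. Theorem 3 shows that the constant-factor guarantee has no general analogue for pair matching. Table 1 compares these results with earlier ones.

**Table 1.** Scope of several approaches to inference after inexact matching.

| Approach | Fixed outcomes | Accounts for $Z$-dependence | Average effect | General distance |
|---|:-:|:-:|:-:|:-:|
| Zhu et al. (2023) | ✓ | ✗ | ✓ | ✓ |
| Pimentel and Huang (2024) | ✓ | ✗ | ✗ | ✓ |
| Pimentel and Yu (2024) | ✓ | ✓ | ✗ | ✗ |
| Jin (2026) | ✗ | ✓ | ✓ | ✗ |
| This work | ✓ | ✓ | ✓ | ✓ |

**Remark 1.** Random matching within strata fixed in advance is free of $Z$-dependence; see Wu and Li (2023) for the exactly matched case. However, a stratum whose units all have the same treatment must be discarded, which changes the estimand. Making all such strata unlikely requires sizes of order $\log N$, and hence poorer matches. The difficulty is to keep the strata small and still match every unit.

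## 2 Review: The Post-Matching Randomization Model

Consider units $\mathcal U=\{1,\dots,N\}$ with fixed covariates and fixed potential outcomes $Y_i(1),Y_i(0)$. Let $Z_i$ be the treatment indicator and $Y_i=Y_i(Z_i)$. Let $\rho$ be a pseudometric on $\mathcal U$ that does not depend on $\mathbf Z$, such as the Mahalanobis distance computed from the pooled covariates.

**Assumption 1** (Independent Assignments). The $Z_i$ are independent, with $e_i=\mathrm{pr}(Z_i=1)\in(0,1)$.

**Assumption 2** (Positivity). All $e_i$ lie in $[\delta,1-\delta]$ for a fixed $\delta\in(0,1/2]$.

Assumption 1 is in force throughout. For $S\subseteq\mathcal U$, write
$$k(S)=\sum_{i\in S}Z_i,\qquad \mu(S)=\min\{k(S),\,|S|-k(S)\}.$$
Call $S$ *mixed* if $\mu(S)\ge1$. A *design* $M$ is a partition of $\mathcal U$ together with the count $k(S)$ of each set. Let $\mathcal Z(M)$ be the set of assignments with these counts. A design is a *full matching* if $\mu(S)=1$ for every set. For $q\ge1$, its total distance is
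$$\mathrm{cost}_q(M)=\sum_{S\in M}\ \sum_{i,j\in S}Z_i(1-Z_j)\,\rho(i,j)^q .$$
Optimal full matching (Rosenbaum, 1991; Hansen, 2004) attains the minimum, denoted by $\mathrm{OPT}_q$. If $\mathcal U$ is not mixed, we take the design to be the single set $\mathcal U$ and set both quantities to zero.

A matching algorithm returns a possibly random design $\mathcal M$. Write $\pi(M\mid\mathbf z)$ for the probability that it returns $M$ when $\mathbf Z=\mathbf z$. With $o_i=e_i/(1-e_i)$, the standard model is
$$\mathrm{pr}(\mathbf Z=\mathbf z\mid\mathcal M=M)\ \propto\ \prod_{i=1}^N o_i^{z_i},\qquad \mathbf z\in\mathcal Z(M).\tag{1}$$
Under (1), the matched sets are independent. In a set with one treated unit, unit $i$ is treated with probability $p_i=o_i/\sum_{j\in S}o_j$. In a set with one control, $1-p_i=o_i^{-1}/\sum_{j\in S}o_j^{-1}$.

The IPPW estimator of $\lambda=N^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$ and its variance estimator (Zhu et al., 2023) are
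$$\widehat\lambda_*=\frac1N\sum_S T_S,\qquad \widehat v_*=\frac{I}{(I-1)N^2}\sum_S(T_S-\bar T)^2,\qquad T_S=\sum_{i\in S}\Big\{\frac{Z_iY_i}{p_i}-\frac{(1-Z_i)Y_i}{1-p_i}\Big\}.$$
Here $I$ is the number of sets and $\bar T$ is the average of the $T_S$. The oracle interval is $\widehat\lambda_*\pm\zeta\,\widehat v_*^{1/2}$, where $\zeta$ is the upper $\alpha/2$ standard normal quantile.

Call an algorithm *invariant* if, for each $M$, the function $\pi(M\mid\mathbf z)$ is constant on $\mathcal Z(M)$. The following criterion is a form of the usual argument for conditional randomization inference (Basse et al., 2019).

**Proposition 1.** *Model (1) holds for every $(e_1,\dots,e_N)$ if and only if the algorithm is invariant.*

Without invariance, knowing the propensity scores is not enough.

**Proposition 2.** *There are populations with binary outcomes, $e_i\equiv1/3$ and $\lambda=1/2$ in which $\widehat\lambda_*\to1/3$ in probability after any full matching that minimizes $\mathrm{cost}_1$. With probability tending to one, some such matching has sets of at most five units. For these matchings, the coverage of the oracle interval tends to zero.*

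All proofs are in Appendix A.

## 3 The Proposed Approach: Invariant Full Matching

### 3.1 Dividing one block

We would like to divide the sample repeatedly into closer groups. The obstacle is that one side of a division may not be mixed. That side must borrow units from the other. To preserve invariance, borrowing must also occur, with suitable probability, at some assignments where it is not needed.

Let $W=A\cup B$ be a disjoint union with $|A|,|B|,\mu(W)\ge5$, and let $K=k(W)$. Given $K$, the count $k(A)$ ranges from $k_-=\max(0,K-|B|)$ to $k_+=\min(|A|,K)$. We have
$$k_+-k_-=\min\{|A|,|B|,\mu(W)\}\ge5,$$
and both sides are mixed exactly when $k_-<k(A)<k_+$.

The *lower move* has three cases. All selections are uniform.

- **(a)** Suppose $K<|B|$. Put $b=|B|-K$, $h=\lceil(b+1)/K\rceil$ and $\theta=(b+1)/(hK)$. If $k(A)=0$, move one treated unit and $h-1$ controls from $B$ to $A$. If $k(A)=1$, then with probability $\theta$ move $h$ controls from $B$ to $A$.
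- **(b)** Suppose $K>|B|$. Apply (a) after interchanging $A$ with $B$ and treated with control.
- **(c)** Suppose $K=|B|$. Draw one unit from each side independently. Exchange them if this leaves exactly one treated unit on the $A$ side.

The lower move can act only when $k(A)\le k_-+2$. The *upper move* is the lower move with $A$ and $B$ interchanged, and it can act only when $k(A)\ge k_+-2$. These ranges are disjoint. The *boundary rule* performs whichever move applies, if any, and returns the resulting sides $(A^*,B^*)$ with their counts.

Define $t(S)=\mathbf 1\{\mu(S)\le1\}+2|S|^{-1}\mathbf 1\{\mu(S)=2\}$.

**Lemma 1.** *The boundary rule is invariant, and both $A^*$ and $B^*$ are mixed. A side $S$ receives units only if $\mu(S)\le2$, and it receives at most $|W|/\mu(W)$ of them. Each unit of $A$ is moved with probability at most $\max\{1/\mu(W),1/|A|\}\,t(B)$, and symmetrically for $B$.*

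### 3.2 The algorithm and its guarantees

The algorithm has two parameters, $\eta>0$ and an integer $m$. It first builds a binary tree of subsets of $\mathcal U$ from $\rho$ alone, using density nets (Chan et al., 2006) and nested metric cubes (Christ, 1990). If $N<m$, the tree is a single leaf. Otherwise it is built in three stages.

*Centers.* Let $r_i$ be the smallest radius at which the closed ball around $i$ contains at least $m$ units. Scan the units in increasing order of $r_i$. Keep $i$ as a center if no earlier center lies within distance $2r_i$. Assign each unit $i$ to a nearest center $c(i)$.

*Clusters.* Choose an integer $\ell_0$ with $5^{\ell_0}$ smaller than all distances between distinct centers, and let $\mathcal N_{\ell_0}$ be the set of centers. For $\ell>\ell_0$, let $\mathcal N_\ell$ be a maximal subset of $\mathcal N_{\ell-1}$ whose mutual distances exceed $5^\ell$. Link each point of $\mathcal N_{\ell-1}$ to a nearest point of $\mathcal N_\ell$. A *level-$\ell$ cluster* consists of all units whose centers lead to the same point of $\mathcal N_\ell$. Stop when one cluster remains.

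*Binary divisions.* Suppose a level-$\ell$ cluster is the union of $n\ge2$ clusters of level $\ell-1$, called its *parts*. Divide it into groups of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ parts, and repeat until single parts remain. The internal nodes formed in this way are said to have level $\ell$. The leaves are the sets of units sharing a center.

**Algorithm 1.** If $\mathcal U$ is mixed, place the block $W=\mathcal U$ at the root. Process a block $W$ at a node $V$ as follows.

1. If $V$ is a leaf or $\mu(W)<\max(5,\eta|W|)$, declare $W$ terminal.
2. Otherwise let $X,X'$ be the children of $V$, and put $A=W\cap X$ and $B=W\cap X'$. If one side has fewer than five units, pad it to five with units drawn uniformly from the other side. Then apply the boundary rule.
3. Pass $A^*$ to $X$ if $A^*\subseteq X$, and otherwise declare it terminal. Treat $B^*$ and $X'$ likewise.

Finally, divide each terminal block $W$ uniformly at random into $\mu(W)$ sets whose sizes differ by at most one, each containing one unit of the less frequent treatment status in $W$.

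The algorithm uses neither outcomes nor propensity scores. Levels at which no clusters merge can be skipped, so it takes polynomially many arithmetic operations and random draws.

**Theorem 1** (Invariant Full Matching at Constant-Factor Cost). *For every $\delta\in(0,1/2]$ there are $\eta$ and $m$ such that the following hold for every $N$ and every pseudometric $\rho$.*

*(i) Algorithm 1 returns a full matching of all $N$ units whenever $\mathcal U$ is mixed. It is invariant, so (1) holds for every $(e_1,\dots,e_N)\in(0,1)^N$.*

*(ii) Under Assumption 2, for every $q\ge1$ there is a constant $C$, depending only on $\delta$ and $q$, such that*
$$E\{\mathrm{cost}_q(\mathcal M)\}\le C\,E(\mathrm{OPT}_q).$$

*(iii) Under Assumption 2, $E\sum_{S\in\mathcal M}\exp(|S|/C')\le C'N$ for a constant $C'$ depending only on $\delta$.*

Part (ii) has no additive error and requires no density, dimension or smoothness condition. It applies even when $E(\mathrm{OPT}_q)$ is exponentially small, as happens with well-populated discrete covariates. Some loss is unavoidable.

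**Proposition 3.** *If $\delta<1/2$, no invariant full matching algorithm satisfies Theorem 1(ii) with $C<2$.*

**Remark 2.** The $e_i$ may depend on unobserved covariates. After Algorithm 1, the conditional distributions underlying the sensitivity analyses of Rosenbaum (1987) and Pimentel and Huang (2024) are therefore exact. Likewise, covariate-adaptive tests of sharp null hypotheses based on the true scores are valid in finite samples.

### 3.3 Inference for the sample average treatment effect

Consider a sequence of finite populations matched by Algorithm 1. The following is the counterpart of the boundedness and nondegeneracy conditions of Zhu et al. (2023).

**Condition 1.** The potential outcomes are uniformly bounded, and $\sigma_N^2=\sum_S\mathrm{var}(T_S\mid\mathcal M)$ satisfies $N/\sigma_N^2=O_p(1)$.

Let $\widehat e_i\in[\delta',1-\delta']$, with $\delta'>0$ fixed, be any estimates. They may be computed from the study data. Substituting them for the $e_i$ gives $\widehat\lambda_\diamond$, $\widehat v_\diamond$ and the plug-in interval. Put $g_i=\mathrm{logit}\,\widehat e_i-\mathrm{logit}\,e_i$, and let $\varepsilon_N$ be the smallest number such that $|g_i-g_j|\le\varepsilon_N\rho(i,j)$ for all $i,j$.

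**Theorem 2** (Valid IPPW Intervals). *Whenever $\mathcal U$ is mixed, $E(\widehat\lambda_*\mid\mathcal M)=\lambda$. Under Assumption 2 and Condition 1, the oracle interval has length $O_p(N^{-1/2})$ and asymptotic coverage at least $1-\alpha$. The same holds for the plug-in interval if*
$$\varepsilon_N\,E(\mathrm{OPT}_1)=o_p(N^{1/2}).\tag{2}$$

For covariates in $[0,1]^d$ with Euclidean distance and $d\ge2$, we have $E(\mathrm{OPT}_1)=O(N^{1-1/d})$; see Appendix A.7. Thus (2) holds in every fixed dimension for a correct logistic model with root-$N$ consistent coefficients. It also holds for any nonparametric estimator of the log-odds whose gradient has uniform error $o_p(N^{1/d-1/2})$. No sample splitting or variance correction is needed.

## 4 Invariant Pair Matching

A *pair design* consists of $\mu(\mathcal U)$ treated–control pairs, with the remaining units recorded as singletons. Let $\mathrm{MST}$ be the length of a minimum spanning tree under $\rho$. For points in $[0,1]^d$ with $d\ge2$, it is $O(N^{1-1/d})$ (Few, 1955).

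**Theorem 3** (A Threshold at One Half).

*(i) There is an invariant pair matching algorithm such that, for every $\epsilon>0$ and every $\rho$, $E\{\mathrm{cost}_1(\mathcal M)\}\le C_\epsilon\,\mathrm{MST}$ whenever all $e_i\le1/2-\epsilon$.*

*(ii) Let $e_i\equiv1/2$, and fix a partition of $\mathcal U$ into cells of at most $n$ units. Under any invariant pair matching algorithm, the expected fraction of units paired within their own cell is at most $(3n/N)^{1/3}$.*

Consider a regular grid in $[0,1]^d$ with $d\ge2$. Part (i) gives expected distance per unit of the optimal order $N^{-1/d}$. At $e_i\equiv1/2$, part (ii) forces it to stay bounded away from zero, although it tends to zero under optimal pair matching. This obstruction differs from that of Sävje (2022), which comes from a shortage of controls. Here close pairs exist, but they cannot be selected in a way that preserves (1).

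## Appendix A: Technical Proofs

Unless stated otherwise, $C$ denotes a constant depending only on $\delta$ and $q$, which may change between lines. Put $\kappa=(1-\delta)^2/\delta^2$.

### A.1: Proofs of Propositions 1–3

*Proposition 1.* By Bayes' rule, the left side of (1) is proportional to $\pi(M\mid\mathbf z)\prod_io_i^{z_i}$. The claim follows. ∎

*Proposition 2.* Let $N$ be even. Put $w_i=1$ for $i\le N/2$ and $w_i=2$ otherwise. Let $\rho(i,j)=w_i+w_j$ for $i\ne j$, and let $Y_i(0)=0$ and $Y_i(1)=w_i-1$.

With probability tending to one, $K=k(\mathcal U)<N/2$ and some unit with $w_i=1$ is treated. Let $n_i\ge1$ be the number of units of opposite status in the set containing $i$. The $n_i$ have the same total over treated units as over controls, and this total is at least $N-K$. Hence
$$\mathrm{cost}_1=\sum_iw_in_i\ge\sum_iw_i+N-2K.$$
Equality holds exactly when $n_i=1$ for all controls and for all treated units with $w_i=2$, and this is attainable.

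In an optimal matching, every treated unit with $w_i=2$ therefore lies in a pair. So $\widehat\lambda_*=(2/N)\sum_{i>N/2}Z_i\to1/3$. Spreading the roughly $N/3$ surplus controls evenly over the roughly $N/6$ treated units with $w_i=1$ gives sets of size at most five. Then $\widehat v_*=O(1/N)$, and the coverage tends to zero. ∎

*Proposition 3.* Take two groups of sizes $n$ and $N-n$, with distance zero within groups and one between them. Let $e_i\equiv\delta$. If the second group is mixed, then $\mathrm{OPT}_q$ is $0$ when the first group is mixed and $n$ otherwise. Thus, for fixed $n$,
$$E(\mathrm{OPT}_q)\to n\{(1-\delta)^n+\delta^n\}\qquad(N\to\infty).$$

Under an invariant algorithm, treatments are exchangeable within each set given $\mathcal M$. The treated–control pairs in the cost that join the two groups therefore have each orientation equally often in expectation. When the first group consists of controls and $\mathcal U$ is mixed, at least $n$ such pairs have their control in the first group. Hence $E(\mathrm{cost}_q)\ge2n\{(1-\delta)^n-(1-\delta)^N\}$. Let $N\to\infty$ and then $n\to\infty$. ∎

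### A.2: Proofs of Lemma 1 and Theorem 1(i)

*Lemma 1.* In case (a), $h-1\le b/K<b$, so $h\le b$ and $h\le|B|/K$. A move produces $(A\cup J,B\setminus J)$, where $|J|=h$ and $A\cup J$ contains exactly one treated unit. That unit lies either in $J$ or in $A$. The respective probabilities of this outcome are
$$\frac1{K\binom b{h-1}}\qquad\text{and}\qquad\frac{\theta}{\binom{b+1}h},$$
and they are equal. The set $B\setminus J$ has $K-1$ treated units and $b-h+1\ge1$ controls, so both sides are mixed. A given unit of $B$ moves with probability $1/K$, $(h-1)/b$, $\theta h/(b+1)$ or zero. Each is at most $1/K$. Case (b) is symmetric.

In case (c), a given exchange has probability $1/(|A||B|)$ under every assignment with the resulting counts. Afterwards one side has exactly one treated unit and the other has exactly one control. The number of controls in $B$ equals $k(A)$, which is at most two when an exchange occurs. If it equals two, an exchange requires drawing one of these two controls and one of the two treated units in $A$. This gives the stated bounds.

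The lower move always acts at $k(A)=k_-$, and the upper move always acts at $k_+$. So both sides are mixed when nothing moves. The probability that nothing moves depends only on $k(A)$, so this outcome is invariant too. ∎

**Lemma S1.** *Suppose a design is refined in steps. At each step one block, selected using only the earlier blocks and their counts, is divided by an invariant rule. Then, given the history at any time, (1) holds for the current blocks, and the final design is invariant.*

*Proof.* Two assignments with the same counts on the current blocks have the same counts on all earlier blocks. Each step of the history therefore has the same probability under both. Apply Bayes' rule for the first claim, and sum over histories for the second. ∎

*Theorem 1(i).* Padding does not use the treatments, so Step 2 is a mixture of invariant rules. The final division is uniform over a collection whose size depends only on $|W|$ and $k(W)$, so it is invariant. Every block is mixed by Lemma 1. Now apply Lemma S1. ∎

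We will also use the following consequence of (1) and Assumption 2. Swapping the treatments of two units changes the probability by a factor of at most $\kappa$. Hence, for a unit $i$ in a current block $W$,
$$\kappa^{-1}\frac{k(W)}{|W|}\le\mathrm{pr}(Z_i=1\mid\text{history})\le\kappa\frac{k(W)}{|W|},\tag{3}$$
and the same holds with treated and control interchanged.

### A.3: Geometry of the Tree

Assume $N\ge m$ and Assumption 2. Put $\rho'(i,j)=\rho(c(i),c(j))$. Let $L_V=(5^{\ell+1}/2)^q$ for an internal node of level $\ell$, and $L_V=0$ for a leaf. Write $X^+$ for the parent of $X$. For nonempty $S$, let
$$H(S)=\prod_{i\in S}e_i+\prod_{i\in S}(1-e_i)$$
be the probability that $S$ is not mixed. For $S'\subseteq S$,
$$H(S)\le(1-\delta)^{|S\setminus S'|}H(S').\tag{4}$$

**Lemma S2.** *Every node has at least $m$ units, and $\rho'(i,j)^q\le L_V$ for $i,j\in V$. For every $i\in V$,*
$$\sum_{X:\ i\in X\subsetneq V}\frac{L_{X^+}}{|X|}\le\frac{4L_V}m.\tag{5}$$
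*Moreover, with $C$ allowed to depend also on $m$,*
$$\sum_i\rho(i,c(i))^q+\sum_{X\ne\mathcal U}L_{X^+}|X|H(X)+\sum_VL_V|V|(1-\delta)^{-|V|/4}H(V)\le C\,E(\mathrm{OPT}_q).\tag{6}$$

*Proof.* By construction $\rho(i,c(i))\le2r_i$, and distinct centers $u,u'$ satisfy $\rho(u,u')>2\max(r_u,r_{u'})$. All units within $r_u$ of a center $u$ are therefore assigned to it. So every leaf has at least $m$ units.

A level-$\ell$ cluster with net point $u$ has $\rho'$-radius at most $\sum_{s\le\ell}5^s=(5/4)5^\ell$. This gives the diameter bound. The cluster also contains the $\rho'$-ball of radius $5^\ell/5$ around $u$. This is immediate for $\ell=\ell_0$. For larger $\ell$, the level-$(\ell-1)$ net point of a unit in that ball is within $5^\ell/4+5^\ell/5<5^\ell/2$ of $u$, and so is linked to $u$.

For (5), consider the nodes $X\ni i$ whose parents have a given level. Their numbers of parts are successively at least $1,2,3,5,9,\dots$, so the sum of their values of $1/|X|$ is at most $3/m$. Summing the geometric series over levels proves (5).

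We prove (6) in three steps.

*Reduction to clusters.* Let $V$ be an internal node and $P$ its smallest part. Then $|P|\le|V|/2$, so (4) gives
$$|V|(1-\delta)^{-|V|/4}H(V)\le|V|(1-\delta)^{|V|/4}H(P).$$
The nodes of a given level that contain $P$ have distinct sizes, and $\sum_nn(1-\delta)^{n/4}<\infty$. In the second sum of (6), each $X$ is either a part of $X^+$ or an internal node with $L_X=L_{X^+}$. In the latter case its term is dominated by one in the third sum. The last two sums in (6) are thus at most
$$C\sum_\ell5^{\ell q}\sum_P|P|H(P),\tag{7}$$
where $P$ ranges over the level-$\ell$ clusters other than $\mathcal U$.

*Reduction to nearest neighbors.* Fix such a cluster $P$ with net point $u$. Let $\mathcal B_i$ be the closed $\rho'$-ball of radius $5^\ell/10$ around $i$. For $i\in\mathcal B_u$ we have $\mathcal B_i\subseteq P$. If $|\mathcal B_u|\ge|P|/2$, then $|P|H(P)\le2\sum_{i\in\mathcal B_u}H(\mathcal B_i)$. Otherwise (4) gives
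$$|P|H(P)\le|P|(1-\delta)^{|P|/2}H(\mathcal B_u)\le CH(\mathcal B_u).$$
In both cases, $|P|H(P)\le C\sum_{i\in\mathcal B_u}H(\mathcal B_i)$.

Let $d_i$ and $d_i'$ be the distances from $i$ to the nearest unit of opposite status under $\rho$ and $\rho'$. Set them to zero if there is no such unit. For $i\in\mathcal B_u$ we have $\mathcal B_i\ne\mathcal U$, so
$$\mathrm{pr}(d_i'>5^\ell/10)=H(\mathcal B_i)-H(\mathcal U)\ge\delta H(\mathcal B_i).$$
Clusters of one level are disjoint. Hence (7) is at most $C\sum_iE\{(d_i')^q\}$.

*Comparison with the optimum.* Since $r_j\le r_i+\rho(i,j)$, we have $d_i'\le4r_i+3d_i$. If $r_i>0$, fewer than $m$ units lie at distance less than $r_i$ from $i$. With probability at least $\delta^m$, all of them are treated and a specified further unit is a control. Thus $E(d_i^q)\ge\delta^mr_i^q$. Finally, $\sum_id_i^q\le2\,\mathrm{OPT}_q$, because every unit appears in at least one treated–control pair in the cost. These bounds control (7) and the first sum in (6). ∎

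### A.4: Proof of Theorem 1(ii)

Choose $\eta\le1/8$ so small that
$$\{3/(2\eta\delta)\}^{2\eta}\le(1-\delta)^{-1/4}.$$
We take $m\ge7/\eta$ and fix it in Step 4.

Suppose first that $N<m$, and let $\Delta$ be the diameter of $\mathcal U$. The cost is at most $m^2\Delta^q$. On the other hand, $E(\mathrm{OPT}_q)\ge\delta^m\Delta^q$, as is seen from the assignment that treats only one endpoint of a diameter. So assume $N\ge m$.

**Step 1: Payments.** Give each terminal block an *anchor*, which is a fixed center in one of the following nodes. For a block declared terminal in Step 1 of the algorithm, use the node where this happens. For a block declared terminal in Step 3, use the child that it failed to enter. A unit $i$ in a terminal block with anchor $u$ *pays* $\rho(c(i),u)^q$.

Consider a matched set $S$ from this block. Let $j$ be its lone unit, meaning its only treated unit or, if it has several treated units, its only control. The cost of $S$ is at most
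$$2^{q-1}\Big\{|S|\,\rho(j,u)^q+\sum_{i\in S}\rho(i,u)^q\Big\}.$$
By (3), given the whole history, each unit is the lone unit with probability at most $\kappa/|S|$. The conditional expected cost of $S$ is therefore at most $C\sum_{i\in S}\rho(i,u)^q$. By the triangle inequality and (6), it suffices to bound the expected total payment by $C\,E(\mathrm{OPT}_q)$.

**Step 2: A potential.** Fix the assignment vector. For a mixed $W\subseteq V$, let $F(V,W)$ be the expected total payment when the algorithm starts with block $W$ at node $V$. The expectation is over the algorithm's own randomness. No unit pays more than $L_V$.

For each node put
$$a_X=\mathbf 1\{\mu(X)<2\eta|X|\},\qquad\tau_X=a_X+\frac1{\eta|X|}.$$
At leaves set $\Phi_X=0$ and $\psi_X\equiv0$. For a node $V$ with children $X,X'$, define
$$G_X=\frac4\eta\Big\{L_V+\frac1{|X|}\sum_{i\in X}\psi_X(i)\Big\},$$
$$\psi_V(i)=\psi_X(i)+\frac{L_V-L_X}\eta+\tau_XG_{X'}\qquad(i\in X),$$
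together with the symmetric definitions for $X'$. Also put
$$\Phi_V=\Phi_X+\Phi_{X'}+t(X)G_{X'}+t(X')G_X+a_V|V|L_V .$$
The quantity $\psi_V(i)$ accounts for the later harm done by removing unit $i$ from $V$. For any $W\subseteq V$, let
$$\Psi(V,W)=\Phi_V+\sum_{i\in V\setminus W}\psi_V(i).$$

Call $V$ *depleted* if $|V\setminus W|\ge\eta|V|$. If $a_V=0$ and $V$ is not depleted, then $\mu(W)>\eta|V|$. Since $\psi_V\ge L_V/\eta$, we obtain
$$\mu(W)\le\eta|V|\ \Longrightarrow\ \Psi(V,W)\ge|V|L_V,\ \text{ and }\ |V\setminus W|\,\tau_V\ge1\text{ if }W\ne V.\tag{8}$$
The hypothesis of (8) holds whenever $\mu(W)\le7$, because $\eta|V|\ge7$.

**Step 3: The bound $F(V,W)\le\Psi(V,W)$.** We use induction from the leaves, where payments vanish. If $W$ is declared terminal at an internal node, the bound follows from (8).

Otherwise write $W_X=W\cap X$ and $W_{X'}=W\cap X'$. We show that the expected payment of the units in $W_X$ is at most
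$$\Psi(X,W_X)+|X\setminus W_X|\frac{L_V-L_X}\eta+\big\{t(X')+|X'\setminus W_{X'}|\,\tau_{X'}\big\}G_X.\tag{9}$$
The sum of (9) and its counterpart for $X'$ is at most $\Psi(V,W)$, so this will complete the induction.

If $X$ is depleted, the first two terms of (9) total at least $|X\setminus W_X|L_V/\eta\ge|X|L_V$, which suffices.

Suppose that $X$ is not depleted. Then $|W_X|\ge|X|/2\ge10$, so its side is not padded. Let $D\subseteq W_X$ be the set of units that end in $B^*$. Each of them pays at most $L_V$. For the other units of $W_X$ there are two cases.

- If $A^*\subseteq X$, then $A^*=W_X\setminus D$. By induction, their expected payment is at most $\Psi(X,W_X)+\sum_{i\in D}\psi_X(i)$.
- If $A^*\not\subseteq X$, this side received units under the boundary rule. It had given up at most five units as padding, so Lemma 1 gives $\mu(W_X)\le7$. Its anchor lies in $X$. By (8), these units pay at most $|X|L_X\le\Psi(X,W_X)$ in total.

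The expected payment of $W_X$ is therefore at most
$$\Psi(X,W_X)+\sum_{i\in W_X}\mathrm{pr}(i\in D)\{L_V+\psi_X(i)\}.\tag{10}$$

A given unit is used as padding with probability at most $5/|W_X|\le2/(\eta|X|)$. After padding, $|A|\ge|X|/4$ and $\mu(W)\ge\eta|X|/2$. By Lemma 1, the boundary rule then moves the unit with probability at most $2t(B)/(\eta|X|)$.

If $W_{X'}=X'$, there is no padding and $B=X'$. Hence $\mathrm{pr}(i\in D)\le2t(X')/(\eta|X|)$.

If $W_{X'}\ne X'$, then $D$ is empty unless $\mu(W_{X'})\le2$. In that case $\mathrm{pr}(i\in D)\le4/(\eta|X|)$, and (8) gives $|X'\setminus W_{X'}|\,\tau_{X'}\ge1$.

In both cases (10) is at most (9).

**Step 4: Averaging over assignments.** Changing one treatment changes the probability of an assignment by a factor of at most $1/\delta$. Counting the assignments close to the two constant ones gives
$$E\{t(X)\}\le C|X|H(X),\qquad E(a_X)\le H(X)\sum_{s<2\eta|X|}\binom{|X|}s\delta^{-s}\le(1-\delta)^{-|X|/4}H(X).\tag{11}$$
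The last inequality uses $\sum_{s\le xn}\binom ns\le(3/x)^{xn}$ for $0<x\le1$ and the choice of $\eta$. Since $H(X)\le2(1-\delta)^{|X|}$, we have $E(\tau_X)\le C_1/|X|$, where $C_1$ depends on $\delta$ but not on $m$ or $q$. Fix $m\ge\max(7,48C_1)/\eta$.

We claim that $E\{\psi_V(i)\}\le2L_V/\eta$. Suppose this holds at all nodes below $V$. Then $E(G_X)\le12L_{X^+}/\eta^2$ at those nodes. For siblings $X,X'$, the variables $\tau_X$ and $t(X)$ depend only on treatments in $X$, while $G_{X'}$ depends only on treatments in $X'$. So they are independent of $G_{X'}$. Unrolling the recursion and using (5),
$$E\{\psi_V(i)\}=\frac{L_V}\eta+\sum_{X:\ i\in X\subsetneq V}E(\tau_X)E(G_{X'})\le\frac{L_V}\eta+\frac{48C_1L_V}{\eta^2m}\le\frac{2L_V}\eta,$$
where $X'$ denotes the sibling of $X$. This proves the claim.

At the root no unit is missing. The expected total payment is thus at most
$$E(\Phi_{\mathcal U})=\sum_{X\ne\mathcal U}E\{t(X)\}E(G_{X'})+\sum_VE(a_V)|V|L_V .$$
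By (11) and (6), this is at most $C\,E(\mathrm{OPT}_q)$. ∎

### A.5: Proof of Theorem 1(iii)

Independent Bernoulli variables conditioned on their sum are negatively associated (Brändén and Jonasson, 2012). For negatively associated indicators whose sum has mean $\nu$, the sum is at most $\nu/2$ with probability at most $\exp(-\nu/8)$ (Dubhashi and Ranjan, 1998).

Consider one execution of Step 2 of the algorithm, and condition on the history including the padding. Since $\mu(W)\ge\eta|W|$, (3) shows that each unit has either status with probability at least $2\gamma$, where $\gamma=\eta/(2\kappa)$. Call $A^*$ *exceptional* if $\mu(A)\le\gamma|A|$. This has conditional probability at most $2\exp(-\gamma|A|/4)$. Define exceptional $B^*$ and an exceptional root block in the same way. The same bound applies to them.

At most $1/\eta$ units enter a side, at most $1/\eta$ leave it, and $A^*$ is mixed. Hence $|A^*|/\mu(A^*)\le C$ when $A^*$ is not exceptional. Terminal blocks that are not exceptional therefore yield sets of bounded size.

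An exceptional terminal block contributes at most $(|A|+1/\eta)\exp\{(|A|+1/\eta)/C'\}$ to the sum in (iii). For $C'\ge8/\gamma$, this has bounded expectation over the exceptional event. The tree has $O(N)$ nodes, and each processes at most one block. Summing and enlarging $C'$ completes the proof. ∎

### A.6: Proof of Theorem 2

Here constants may also depend on $\delta'$ and the outcome bound. The event that $\mathcal U$ is not mixed has vanishing probability.

By Theorem 1(i), the $T_S$ are independent given $\mathcal M$, with means $m_S=\sum_{i\in S}\{Y_i(1)-Y_i(0)\}$. This proves unbiasedness. The lone unit of $S$ has weight at most $\kappa|S|$, and each other unit has weight at most $1+\kappa$. Hence $|T_S|\le C|S|$.

Theorem 1(iii) gives $\sum_S|S|^4=O_p(N)$. It follows that $N/I\le\sum_S|S|^2/N=O_p(1)$. By Condition 1 and the conditional Berry–Esseen inequality, $N(\widehat\lambda_*-\lambda)/\sigma_N$ converges in distribution to $N(0,1)$.

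Put $\xi_S=T_S-m_S$, and let bars denote averages over sets. Then
$$Q:=\sum_S(T_S-\bar T)^2\ \ge\ \sum_S\xi_S^2+2\sum_S(m_S-\bar m)\xi_S-I\bar\xi^{\,2}.$$
Given $\mathcal M$, the first two terms have means $\sigma_N^2$ and zero, and variances $O_p(N)$. The quantity $I\bar\xi^{\,2}$ has conditional mean $\sigma_N^2/I=O_p(1)$. Hence $Q\ge\sigma_N^2\{1-o_p(1)\}$. Also $Q\le\sum_ST_S^2=O_p(N)$. This proves the claims for the oracle interval.

For the plug-in interval, consider a set with one treated unit $u$; the other case is symmetric. Its weights are
$$\frac1{p_u}=\sum_{j\in S}\frac{o_j}{o_u},\qquad\frac1{1-p_i}=1+\Big(\sum_{j\in S\setminus\{i\}}\frac{o_j}{o_i}\Big)^{-1}\quad(i\ne u).$$
All true and estimated odds ratios are bounded above and away from zero. Estimation changes $o_j/o_i$ by at most $C\varepsilon_N\rho(i,j)$.

The first weight therefore changes by at most $C\varepsilon_N\sum_j\rho(u,j)$. The weight of control $i$ changes by at most
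$$C\varepsilon_N(|S|-1)^{-2}\sum_{j\in S\setminus\{i\}}\{\rho(i,u)+\rho(u,j)\}.$$
Summing over units and sets, and using Theorem 1(ii) and (2),
$$\sum_S|\widehat T_S-T_S|\le C\varepsilon_N\,\mathrm{cost}_1(\mathcal M)=o_p(N^{1/2}),$$
where $\widehat T_S$ is the plug-in version of $T_S$. The first inequality holds for every realization, so dependence between the estimates and the data causes no difficulty. Its left side bounds both $N|\widehat\lambda_\diamond-\widehat\lambda_*|$ and the change in $Q^{1/2}$. Both are thus $o_p(\sigma_N)$, and the oracle conclusions carry over. ∎

### A.7: A Bound on the Optimal Distance

Join each unit to a nearest unit of opposite status. A minimal subset of these edges that covers all units is a disjoint union of stars, that is, a full matching. Hence $\mathrm{OPT}_1\le\sum_id_i$.

Take a closed tour of length at most $2\,\mathrm{MST}$. Bound $d_i$ by the length of the tour from $i$ to the next unit of opposite status. The edge starting $s$ steps after $i$ is used with probability at most $2(1-\delta)^{s+1}$. Therefore $E(\mathrm{OPT}_1)\le4\,\mathrm{MST}/\delta$. ∎

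### A.8: Proof of Theorem 3

*Part (i).* Order the units along a path of length at most $2\,\mathrm{MST}$, and halve the path recursively. If $k(\mathcal U)>N/2$, return a uniformly random pair design. Otherwise begin with $V=\mathcal U$. A segment with one unit is left as a singleton. Process a larger segment $V$, with $k(V)\le|V|/2$ and halves $A,B$, as follows.

1. Match the treated units of $V$ to distinct controls of $V$ uniformly at random. Put the pairs that join $A$ to $B$ in random order.
2. *Release* all other units. The *surplus* of a half is its number of released controls minus its number of released treated units.
3. While both surpluses are positive and a joining pair remains, release the next such pair.
4. If all pairs are released, process $A$ and $B$ recursively. Otherwise stop: keep the unreleased pairs, and match the released units uniformly at random within each half.

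The surpluses start nonnegative and change by one at a time. They therefore remain nonnegative, and every treated unit can be matched.

Regard the output of Steps 1–3 as the unreleased pairs and the released portions of $A$ and $B$, with their counts. Swapping treatments within an unreleased pair changes neither the course nor the probability of a run. Permuting the units of a released portion maps runs to equally likely runs with the same output. These steps are thus invariant, and Lemma S1 applies.

Let $n=|V|$. We show that the probability of reaching $V$ and stopping there is at most $C_\epsilon\exp(-n/C_\epsilon)$. We use Hoeffding's (1963) inequality, which also holds for sampling without replacement.

Outside an event of exponentially small probability, each half has a treated fraction of at most $(1-\epsilon)/2$. At the root, this also excludes $k(\mathcal U)>N/2$. Fix such an assignment. If all pairs were released, the surplus of $A$ would be at least $\epsilon|A|\ge\epsilon n/3$.

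The initial surplus of $A$ is its number of unmatched controls. There are at least $\epsilon n$ unmatched controls in $V$, chosen uniformly, and $A$ contains at least $n/6$ controls. So the initial surplus is at least $\epsilon n/12$, except with exponentially small probability.

Given the matching, the increments of the surplus are values $\pm1$ drawn without replacement. Its mean after any number of releases lies between its initial and final values, and hence is at least $\epsilon n/12$. It is nonpositive at a given time with probability at most $\exp(-\epsilon^2n/288)$. A union bound over times and both halves proves the claim.

Stopping at $V$ costs at most $|V|$ times the length of the segment. Each edge of the path lies in nested segments of distinct sizes. Since $\sum_nn\exp(-n/C_\epsilon)<\infty$, part (i) follows.

*Part (ii).* Put $s_i=2Z_i-1$ and $u_i=E(s_i\mid\mathcal M)$. By (1), $u_i=0$ for a paired unit and $u_i=s_i$ for a singleton. For $i\ne j$, conditioning on $\mathcal M$ gives
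$$0=E(s_is_j)=E(u_iu_j)-\mathrm{pr}(i\text{ is paired with }j).$$
For a cell $R$, put $U_R=|\sum_{i\in R}u_i|$. The expected number of units of $R$ paired within $R$ is then at most $E(U_R^2)$.

All singletons have the same status, so $U_R$ is the number of singletons in $R$. Thus $\sum_RE(U_R)=E|\sum_is_i|\le N^{1/2}$. Jensen's inequality gives $E(U_R^4)\le E(\sum_{i\in R}s_i)^4\le3|R|^2$. By Hölder's inequality,
$$\sum_RE(U_R^2)\le\Big\{\sum_RE(U_R)\Big\}^{2/3}\Big\{\sum_RE(U_R^4)\Big\}^{1/3}\le N^{1/3}(3nN)^{1/3}.$$
This proves (ii).

For the claim about the grid, use a fixed number of congruent cubes, each holding at most $N/200$ units. In expectation, at most $N/4$ units are paired within their cube and at most $N^{1/2}$ are unmatched. For a small fixed $r>0$, at most $N/4$ units lie within $r$ of a cube boundary. So the expected cost is at least $r(N/2-N^{1/2})/2$. Without invariance, pairing first within small fixed cubes leaves $O(N^{1/2})$ units in expectation. The optimal expected cost is therefore $o(N)$. ∎

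## Appendix B: Additional Remarks

**Remark S1.** Randomization of the algorithm is necessary. With four units of which two are treated, each full matching is consistent with four of the six assignments. A deterministic invariant algorithm would partition six assignments into classes of four. Also, Algorithm 1 should be run only once, since redrawing until a match looks favorable can destroy invariance.

**Remark S2.** The constant in Theorem 1(ii) is large and has not been optimized, and we have not studied numerical performance. Its best value remains open. Theorem 1(i) holds for any tree chosen without the treatments and any $\eta$, so small leaves can be used without affecting exactness.

**Remark S3.** The distance must not depend on $\mathbf Z$. It may involve a score fitted to external data, but not a propensity score fitted to the units being matched. Such a score can still be used in the analysis, as in Theorem 2.

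## Appendix C: Concluding Remark

The assignment model used in matched observational studies need not hold after optimal matching, and its failure can make even oracle estimators inconsistent. For full matching, the model can be made exactly true by design, without discarding units and at a constant-factor cost in expected distance. For pair matching, close invariant matches exist when the propensity scores are uniformly below one half, and they can fail to exist at one half.

## References

Basse, G. W., Feller, A. and Toulis, P. (2019). Randomization tests of causal effects under interference. *Biometrika* 106, 487–494.

Brändén, P. and Jonasson, J. (2012). Negative dependence in sampling. *Scandinavian Journal of Statistics* 39, 830–838.

Chan, T.-H. H., Dinitz, M. and Gupta, A. (2006). Spanners with slack. *European Symposium on Algorithms*, 196–207.

Christ, M. (1990). A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. *Colloquium Mathematicum* 60/61, 601–628.

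Dubhashi, D. and Ranjan, D. (1998). Balls and bins: a study in negative dependence. *Random Structures & Algorithms* 13, 99–124.

Few, L. (1955). The shortest path and the shortest road through $n$ points. *Mathematika* 2, 141–144.

Guo, K. and Rothenhäusler, D. (2023). On the statistical role of inexact matching in observational studies. *Biometrika* 110, 631–644.

Hansen, B. B. (2004). Full matching in an observational study of coaching for the SAT. *Journal of the American Statistical Association* 99, 609–618.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 13–30.

Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

Li, X. (2024). Sensitivity analysis for observational studies with flexible matched designs. arXiv:2411.10623.

Pashley, N. E., Basse, G. W. and Miratrix, L. W. (2021). Conditional as-if analyses in randomized experiments. *Journal of Causal Inference* 9, 264–284.

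Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. *Journal of the Royal Statistical Society, Series B* 86, 1312–1338.

Pimentel, S. D. and Yu, R. (2024). Re-evaluating the impact of hormone replacement therapy on heart disease using match-adaptive randomization inference. arXiv:2403.01330.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. *Biometrika* 74, 13–26.

Rosenbaum, P. R. (1991). A characterization of optimal designs for observational studies. *Journal of the Royal Statistical Society, Series B* 53, 597–610.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer.

Sävje, F. (2022). On the inconsistency of matching without replacement. *Biometrika* 109, 551–558.

Wu, D. and Li, X. (2023). Sensitivity analysis for quantiles of hidden biases in matched observational studies. arXiv:2309.06459.

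Zhu, J., Zhang, J., Guo, Z. and Heng, S. (2023). Randomization-based inference for average treatment effects in inexactly matched observational studies. arXiv:2308.02005.
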